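\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Fast mixing of unitary quantum walks via virtual networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by the use of quantum walks for sampling, we ask how fast a unitary walk can mix on a
given graph. Aharonov, Ambainis, Kempe and Vazirani showed that the conductance $\Phi$ limits the
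speed of such a walk, and asked whether mixing in time $1/\Phi$ is always possible. We answer this
question positively, up to polylogarithmic factors. For every connected graph with $m$ edges and
every $\ep$, we find one fixed unitary coin per vertex such that, from any starting arc, the time
average of the walk is within $\ep$ of uniform at all times after $(\ep^{-1}\log m)^{O(1)}/\Phi$.
The walk uses only the usual $2m$ basis states. The earlier constructions that reach this rate on
all graphs are not unitary and use a larger state space. As in the lifting of Markov chains, we
build a virtual network out of directed paths of the graph. As a byproduct, we show that the arcs
of any graph can be partitioned into short trails that realize any prescribed network of size up
to $\Phi m/\mathrm{polylog}\, m$.
\end{abstract}

\section{Introduction}

Random walks are a basic tool for sampling under local constraints, and their cost is governed by
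the mixing time. Quantum walks replace the stochastic transition rule by a unitary one. They can
spread much faster than random walks, and one would like to know how far this goes on a general
graph. In this paper, we consider the problem of designing the fastest mixing unitary walk on a
given graph.

Let $G=(V,E)$ be a connected graph with $m\ge4$ edges. Each edge gives two {\em arcs}, one in each
direction. The walk has one basis state $\ket{u,v}$ for each arc, and this state is located at $v$.
One step is $U=SC$, where
\begin{itemize}
\item[(a)] $C$ applies, at each vertex $v$, a unitary {\em coin} $C_v$ to the $\deg(v)$ states
located at $v$,
\item[(b)] $S$ moves the walker along its edge, i.e. $S\ket{u,v}=\ket{v,u}$.
\end{itemize}
Equivalently, $U$ is any unitary that maps the span of the arcs entering each vertex onto the span
of the arcs leaving it. A unitary evolution does not converge. Following \cite{AAKV}, one therefore
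measures the walk at a uniformly random time. From a starting arc $a$, this gives the distribution
\[
\bar P_t(b\,|\,a)=\frac1t\sum_{n=0}^{t-1}|\langle b|U^n|a\rangle|^2 .
\]
The target is the uniform distribution on the arcs. It projects to the stationary distribution
$\deg(v)/2m$ of the simple random walk. Define
\[
T_\ep(U)=\inf\Big\{t_0:\ \Big|\bar P_t(A\,|\,a)-\frac{|A|}{2m}\Big|\le\ep
\ \text{ for all $t\ge t_0$, all arcs $a$ and all sets $A$ of arcs}\Big\}.
\]

A simple example is the ring with $n$ vertices. The simple random walk needs $\Theta(n^2)$ steps,
whereas the Hadamard walk mixes in $O(n\log n)$ steps for odd $n$ \cite{AAKV}. In terms of the
conductance $\Phi=\Theta(1/n)$, this is a gain from $1/\Phi^2$ to about $1/\Phi$. On no graph can
a choice of coins beat $1/\Phi$ by more than a constant factor (see Section \ref{sec:lower}).
This leads to the question raised by Aharonov, Ambainis, Kempe and Vazirani at the end of
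\cite{AAKV}: {\em can a quantum walk attain the bound $1/\Phi$ on every graph?} We will show that
it can, up to polylogarithmic factors, with no states other than the arcs.

\subsection{Related work}

Aharonov et al. \cite{AAKV} defined the mixing times of quantum walks and proved lower bounds in
terms of the conductance. For graphs of bounded degree, their bound is $\Omega(1/\Phi)$. Fast
unitary walks have mostly been found on highly symmetric graphs, where $U$ can be diagonalized.
Examples are the ring \cite{AAKV}, the hypercube \cite{MR02} and, with repeated measurements, the
torus \cite{R07}. For an arbitrary graph, the best upper bound known to us is the trivial one. If
$U$ permutes the arcs along an Euler tour, then $T_\ep(U)=O(m/\ep)$.

The classical version of the question is well understood. Diaconis, Holmes and Neal \cite{DHN}
accelerated a random walk by {\em lifting} it, that is, by giving each vertex several states. Chen,
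Lov\'asz and Pak \cite{CLP} showed that a lifting of a reversible walk can always mix in time
$O^*(1/\Phi)$.\footnote{The notation $O^*$ hides powers of $\log m$. We write $\log$ for the base
$2$ logarithm.} They add new directed paths that simulate a complete graph. Jung, Shah and Shin
\cite{JSS} observed that the simulated topology is a design choice. They used a virtual star in
their pseudo-lifting, and a virtual expander to obtain a lifting of size $O^*(m/\Phi)$.

The work closest to ours is by Apers, Sarlette and Ticozzi \cite{AST}. They allow a step of the walk
to be any local quantum channel, with an auxiliary space of any dimension, and show that the
conductance bound is then tight up to a logarithmic factor. Their upper bound holds because a lifted
Markov chain is itself such a channel. They also show that lifted chains can match the mixing of
quantum walks, as does Dervovic \cite{D17}.

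These results do not give a unitary walk. A lifted chain forgets its starting point, and so it stays
mixed once it has mixed. A unitary walk returns arbitrarily close to its starting state, and
interference may keep it localized. Further, the paths of a lifting are made of new states, as many
as needed. Here the states are given, and each arc must play exactly one role.

\subsection{Our contributions}

We keep the idea of \cite{JSS}: choose a good virtual topology, and realize its links by directed
paths along which the walker moves deterministically. Our topology is a long sequence of butterfly
networks, which carries out randomized Hadamard transforms. The result is the following, and its
proof is in Section \ref{sec:mixing}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. For every connected graph $G$ with
$m\ge 4$ edges and conductance $\Phi$, and every $0<\ep\le1/4$, there are coins $(C_v)_{v\in V}$
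for which
\[
T_\ep(U)\le \frac{(\ep^{-1}\log m)^C}{\Phi}.
\]
On the other hand, $T_\ep(U)\ge 1/(2\Phi)$ for every choice of coins.
\end{theorem}

For example, on any bounded degree graph with the conductance $n^{-1/d}$ of the $d$-dimensional
grid, the theorem gives time $O^*(n^{1/d})$ for fixed $\ep$. No symmetry is needed. The general
bounds for such graphs are $O^*(n^{2/d})$ for the lazy random walk and $O(n)$ for the Euler tour.

On a $d$-regular graph, $U$ is a {\em general quantum walk} in the sense of \cite{AAKV}, with their
auxiliary space of dimension $d$. Its limiting distribution is within $\ep$ of uniform, and the
mixing time $M_{4\ep}$ of \cite{AAKV} is at most $T_\ep(U)$. The coins depend on the vertex and on
$\ep$, and we do not claim that the limit is exactly uniform. If that is wanted, one can use the
amplification of \cite{AAKV}. The matrix $\bar P_t$ is doubly stochastic, so with $\ep=1/4$ each
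round of measuring and restarting halves the distance to the uniform distribution.

The first part of the proof places the virtual network in $G$. A {\em network} is a digraph with all
in-degrees and out-degrees equal to $2$. A {\em full wiring} realizes its links by trails of $G$,
called {\em wires}, that together use each arc exactly once (see Definition \ref{def:wiring}). The
following is proved in Section \ref{sec:length}.

\begin{theorem}\label{thm:wiring}
There is an absolute constant $c\ge1$ such that the following holds, with $\beta=\log^c m$. Let $\cN$
be a network with $M$ links, and let $q\ge1$ be an integer with $qM\le\Phi m/\beta$. Then $\cN$ has a
full wiring in $G$ in which every wire has length at most $\beta m/M$ and contains $q$ disjoint
U-turns.
\end{theorem}

Note that the average length of a wire is $2m/M$. The proof uses both topologies of \cite{JSS}. A
virtual expander does the routing, and a virtual star shares out the remaining arcs.

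The second part of the proof controls the interference. The wires have unequal lengths, and we do
not expect the eigenvectors of $U$ to be flat. We show instead that waves of different frequencies
cannot all favor the same set of arcs. This suffices because a basis state contains many
frequencies.

\section{Preliminaries and Backgrounds}

\subsection{Key notions and definitions}

For $X\subseteq V$, let $\vol(X)$ be the sum of the degrees in $X$, and let $\partial(X)$ be the
number of edges leaving $X$. The conductance is
\[
\Phi=\min\{\partial(X)/\vol(X):\ 0<\vol(X)\le m\},
\]
so $1/m\le\Phi\le1$. A multigraph has {\em expansion} $h$ if every set $X$ of at most half of its
vertices has at least $h|X|$ edges leaving it. Two disjoint vertex sets are {\em linked} if any $j$
vertices of one can be joined to any $j$ vertices of the other by $j$ vertex-disjoint paths, in some
order. A digraph is {\em balanced} if in-degree equals out-degree at every vertex. A {\em trail} is a
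directed walk that repeats no arc. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

We call the vertices and arcs of a network {\em nodes} and {\em links}. Loops and parallel links are
allowed.

\begin{definition}[Wiring]\label{def:wiring}
A wiring of a network in $G$ maps each node to a vertex, not necessarily injectively, and each link
to a trail from the image of its tail to the image of its head. These trails are the wires, and no
arc may lie on two of them. The wiring is full if every arc lies on a wire. A U-turn is a pair of
consecutive arcs $(u,v),(v,u)$ of a wire, and $v$ is its tip.
\end{definition}

\subsection{The conductance bound}\label{sec:lower}

For completeness, we prove the lower bound of Theorem \ref{thm:main}, which is the bound of
\cite{AAKV} in our setting. Let $X$ attain $\Phi$, and start from a uniformly random arc with head
in $X$. By unitarity, every arc has probability at most $1/\vol(X)$ at every time. The probability
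that the head is in $X$ at time $n$ equals the probability that the tail is in $X$ at time $n+1$.
Hence the probability of being located in $X$ drops by at most $\partial(X)/\vol(X)=\Phi$ per step.
Its average over $t$ steps is at least $1-t\Phi/2$. For $t=T_\ep(U)$ this average is at most
$3/4$, so $t\ge1/(2\Phi)$.

\subsection{Auxiliary backgrounds}\label{sec:aux}

\noindent{\it Path-of-sets systems.} These were introduced by Chekuri and Chuzhoy \cite{CC16}. We
need Chuzhoy's construction, which keeps the first set inside a given set of terminals.

\begin{theorem}[{\cite[Sections 2 and 3]{Ch16}}]\label{thm:pos}
There is a constant $c_0$ such that the following holds. Let $\widehat G$ be a connected graph of
maximum degree at most $3$. Let $T$ be a set of its vertices such that every vertex set $Y$ has at
least $\frac14\min(|T\cap Y|,|T\setminus Y|)$ edges leaving it. If $\ell,w\ge2$ and
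$w\ell^{c_0}\le|T|$, then there are edge-disjoint connected subgraphs $G_1,\dots,G_\ell$ and
disjoint sets $A_0,\dots,A_\ell$ of $w$ vertices each, such that $A_0\subseteq T$ and
$A_{i-1},A_i$ are linked in $G_i$.\footnote{Here $G_i$ is the $i$th cluster together with the paths
to the next cluster. One boosts the well-linkedness of $T$ \cite[Section 2]{CC16}, doubles the length
of the system $\lceil\log\ell\rceil$ times \cite[Section 3]{Ch16}, and passes to a perfect system.
Each step loses a constant factor in $w$ and replaces the first anchor set by a subset.}
\end{theorem}

\noindent{\it Confluent flows.} We use the following case of a theorem of Chen et al.

\begin{theorem}[\cite{CKL}]\label{thm:confluent}
Consider a digraph with $n$ vertices, some of which are sinks. Suppose every vertex can send one unit
of flow to the sinks so that each vertex carries at most $\Lambda$ units. Then the vertices can be
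partitioned into trees directed towards the sinks, each with at most $\Lambda(1+\ln n)$ vertices.
\end{theorem}

\noindent{\it Expanders and sorting networks.} For some constant $0<h\le1$, there is a cubic graph
with expansion $h$ on every even number $N\ge4$ of vertices. In a graph with at most $N$ vertices,
bounded degree and constant expansion, any list of pairs that contains each vertex at most twice can
be joined by paths of length $O(\log N)$, with $O(\log N)$ paths on each edge \cite{LR}. Let $P$ be a
doubly stochastic chain on $n$ states with $P\ge I/2$ and conductance $\phi$, not necessarily
reversible. Then all entries of $P^t$ lie in $[1/(2n),2/n]$ after $t=O(\phi^{-2}\log n)$ steps
\cite{Mi89}. There are sorting networks on $n$ lines of depth $O(\log^2n)$ \cite{Ba68}. If the
comparators of a sorting network are treated as switches that we may set freely, then it realizes
every permutation.

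\medskip\noindent{\it Probability.} We use the local lemma in the following form \cite{MRbook}.
Suppose each bad event has probability at most $1/8$, and the probabilities of its neighbors in the
dependency graph sum to at most $1/4$. Then all bad events can be avoided. Next, if $F$ is a
$\Lambda$-Lipschitz function, in the Euclidean norm, of independent uniform angles in $[0,2\pi]$,
then Gaussian concentration \cite{Le01} gives
\begin{equation}\label{eq:conc}
\Pr(F>\Ex F+\lambda)\le\exp\big(-\lambda^2/(4\pi\Lambda^2)\big).
\end{equation}
Finally, we need a lemma of Rudelson and Vershynin.

\begin{theorem}[\cite{RV}; for complex vectors see {\cite[Chapter 12]{FR}}]\label{thm:rv}
Let $X_1,\dots,X_k\in\C^{2k}$ have entries of modulus at most $K$, let $\epsilon_y$ be independent
random signs, and let $s\le k$. The largest norm of an $s\times s$ principal submatrix of
$\sum_y\epsilon_yX_yX_y^*$ has expectation
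$O\big(K\sqrt s\,\log^2(2k)\,\|\sum_yX_yX_y^*\|^{1/2}\big)$.
\end{theorem}

\section{Wiring}\label{sec:wiring}

Here our aim is to obtain a full wiring with no bound on the lengths. To shorten the wires later, we
need them to reach all parts of $G$. For this, we fix a well spread set of edges.

Cut an Euler tour of the $2m$ arcs into segments of $\lceil1/\Phi\rceil$ arcs, and discard the
remainder. Let $E_0$ consist of the edges underlying the first arcs of the segments. Then
$|E_0|\ge\Phi m/4$. If $\vol(X)\le m$, then at most $\Phi\vol(X)\le\partial(X)$ segments lie inside
$X$, and at most $2\partial(X)$ segments cross its boundary. Hence
\begin{equation}\label{eq:spread}
\text{at most $3\partial(X)$ edges of $E_0$ have an endpoint in $X$, whenever $\vol(X)\le m$.}
\end{equation}

\begin{lemma}\label{lem:wiring}
For some constant $c_1$, every network with at most $\Phi m/\log^{c_1}m$ links has a full wiring in
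which each wire contains a U-turn and traverses an edge of $E_0$ assigned to that wire alone.
\end{lemma}

The proof plays the cut-matching game \cite{KRV}, with the entropy potential of \cite{KKOV}, along a
path-of-sets system as in \cite{CC15}. Such arguments normally use an edge twice. We must make sure
that the two uses have opposite directions, and Claim \ref{clm:cross} below does this.

\subsection{Construction}

\noindent{\it Reducing the degree.} Replace each vertex $v$ of degree $d$ by a gadget of $d$ disjoint
paths, one for each edge at $v$, with $d$ vertices each. Use the last $d-1$ vertices of the paths,
once each, to join every two paths by an edge. For each edge $e$ of $G$, add a vertex $t_e$ adjacent
to the first vertices of the two paths that belong to $e$. The resulting graph $\widehat G$ has
maximum degree at most $3$. Let $T=\{t_e:e\in E_0\}$.

Consider a cut of $\widehat G$ with $b$ edges. Assign each $v\in V$ to a side that contains at least
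half of the first vertices of its gadget. Call $e$ {\em clean} if $t_e$ and both endpoints of $e$
are on the same side. In a gadget, the first vertices on the side opposite to $v$ can be joined by
disjoint paths to first vertices on the side of $v$. Hence at most $b$ edges are not clean. Choose a
side whose set $X\subseteq V$ has $\vol(X)\le m$. Then $\partial(X)\le b$, and by (\ref{eq:spread})
this side contains at most $b+3b$ vertices of $T$. Thus Theorem \ref{thm:pos} applies with
\[
\ell=\lceil80\ln m\rceil+5,\qquad w=\lfloor|E_0|/\ell^{c_0}\rfloor .
\]
Lemma \ref{lem:wiring} is empty unless $\Phi m\ge\log^{c_1}m$. So we may assume that $w$ exceeds any
fixed power of $\log m$.

\medskip\noindent{\it The ladder.} For $3\le i\le\ell-2$, fix $w$ disjoint paths in $G_i$, directed
from $A_{i-1}$ to $A_i$. Label the vertices of $A_2,\dots,A_{\ell-2}$ so that these paths lead from
$(i-1,x)$ to $(i,x)$, for $x\in[w]$. We choose, for $i=3,4,\dots$ in turn, a permutation $\sigma_i$
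and return trails in $G_i$ from $(i,x)$ to $(i-1,\sigma_i(x))$. All paths and return trails will be
arc-disjoint.

Let $\Sigma$ be the multigraph on $[w]$ formed by the edges $\{x,\sigma_j(x)\}$ chosen so far. Call a
partition $(Y,Z)$ of $[w]$ {\em sparse} if $w/4\le|Y|\le|Z|$ and at most $w/100$ edges of $\Sigma$
cross it. If there is a sparse partition, use Claim \ref{clm:cross} to choose the return trails so
that $\sigma_i$ maps at least $|Y|/2$ elements of $Y$ into $Z$. Otherwise, return along the reversed
paths.

No sparse partition remains at the end. To see this, keep a probability vector $p_x$ on $[w]$ for
each $x$, initially the point mass at $x$. In round $i$, simultaneously replace each
$p_{\sigma_i(x)}$ by $(p_x+p_{\sigma_i(x)})/2$. Each edge across a partition adds at most $1/2$ to
$\sum_{x\in Y}p_x(Z)+\sum_{x\in Z}p_x(Y)$. So for a sparse partition, at most $w/50$ vectors $p_x$
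put mass more than $1/4$ on the side opposite to $x$. It follows that
$\|p_x-p_{\sigma_i(x)}\|_1\ge1$ for at least $w/8-w/50\ge w/10$ values of $x$. By Pinsker's
inequality, the round increases the sum of the entropies by at least
$\sum_x\|p_x-p_{\sigma_i(x)}\|_1^2/8\ge w/80$. This sum never exceeds $w\ln w$, and there are more than
$80\ln w$ rounds. Hence some round finds no sparse partition, and none appears later.

By Claim \ref{clm:prune}, some $W\subseteq[w]$ with $|W|\ge3w/4$ induces a subgraph of $\Sigma$ with
expansion $1/100$. View the paths and return trails as the arcs of a balanced digraph on the
vertices $(i,x)$. At each vertex with $x\notin W$, pair the entering arcs with the leaving arcs and
concatenate them. Discard any closed trails that result. This leaves a balanced digraph $\cL$ on
$\{(i,x):x\in W\}$ with out-degrees $1$ or $2$.

The underlying multigraph of $\cL$ has expansion $\Omega(\ell^{-2})$. Indeed, consider a cut with $b$
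edges, and call the set of vertices with a given $x$ a track. The cut splits at most $b$ tracks. One
side contains $f\le|W|/2$ whole tracks. At least $f/100$ edges of $\Sigma[W]$ leave these tracks. At
most $2\ell b$ of them end in split tracks, and the others are cut. So $f=O(\ell b)$, and this side
has at most $\ell(f+b)=O(\ell^2b)$ vertices.

\subsection{Routing: Proof of Lemma \ref{lem:wiring}}

We first find many vertices of $\cL$ between which we can route freely. The use of the local lemma
for disjoint paths follows \cite{LRS}.

\begin{lemma}\label{lem:route}
There are sets $I\subseteq A_2$ and $I'\subseteq A_{\ell-2}$ of $\Omega(w/\log^{10}m)$ vertices of
$\cL$ each, such that any family of disjoint ordered pairs from $I\cup I'$ can be joined by
vertex-disjoint directed paths of $\cL$.
\end{lemma}
\begin{proof}
Let $P$ be the chain that takes each leaving arc of $\cL$ with probability $1/4$, and otherwise stays.
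It is doubly stochastic. So there is $\tau=O(\log^5m)$ such that, for $t\ge\tau$, all entries of $P^t$
are within a factor $2$ of uniform. Put
\[
\nu_u(x)=\sum_{t=0}^\tau\big(P^t(u,x)+P^t(x,u)\big),\qquad
\kappa(u,u')=\sum_x\nu_u(x)\nu_{u'}(x).
\]
Then $\sum_{u'}\kappa(u,u')=4(\tau+1)^2$. Sample $n_0=\lfloor 2^{-13}|W|/(\tau+1)^2\rfloor$ distinct
vertices of $\cL$ from each of $A_2$ and $A_{\ell-2}$. Given that $u$ is sampled, the sum of
$\kappa(u,u')$ over the other sampled vertices has mean at most $2^{-11}$. Delete $u$ if this sum
exceeds $2^{-9}$. The expected number of deletions is at most $n_0/2$. Thus for some sample, the
remaining sets $I,I'$ have at least $n_0/2$ vertices each.

For each given pair $(u,v)$, independently run $P$ from $u$ for $2\tau$ steps, conditioned to end at
$v$. This walk visits $x$ with probability at most $4(\nu_u(x)+\nu_v(x))$. So the probabilities that
it meets the other walks sum to at most $16\cdot2\cdot2^{-9}=1/16$. The event that two walks meet
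depends only on those two walks. By the local lemma, all the walks can be made disjoint.
\end{proof}

A {\em port} is a vertex of $\widehat G$ with two {\em legs}: a trail to it from a vertex of
$I\cup I'$, and a trail from it to another such vertex. Take disjoint paths in $G_2$ from a subset of
$A_1$ to $I$, color $\lfloor|I|/2\rfloor$ of them red and the rest blue, and apply Claim
\ref{clm:cross}. The start of a blue path that is reached from a red end is a port. This gives
$\Omega(|I|)$ ports in $A_1$, whose legs are arc-disjoint and use distinct vertices of $I$. In the
same way, $G_{\ell-1}$ gives $\Omega(|I'|)$ ports in $A_{\ell-1}$.

Join the ports in $A_1$ to $A_0$ by disjoint paths in $G_1$. Extend the legs along these paths, one in
each direction. Each port now lies at some $t_e\in T$, and its legs arrive and leave by the same
edge. Next, pair up the ports in $A_{\ell-1}$, except perhaps one, by edge-disjoint paths in $G_\ell$.
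(A pairing of least total length has this property.) In each pair, move one port to the other along
its path. This gives a {\em site}, i.e. a vertex with two entering legs and two leaving legs.

If $c_1$ is large, we can give each node of the network its own site, and each link its own port in
$T$. The wire of a link goes from the site of its tail to its port, and then to the site of its head.
It consists of four legs and two paths of $\cL$. Lemma \ref{lem:route} provides all these paths at
once.

Now contract each gadget and, for each $e$, one of the two edges at $t_e$. If $t_e$ is a port, keep the
edge used by its legs. This turns $\widehat G$ into $G$. We obtain a wiring in $G$ in which each wire
has a U-turn on its own edge of $E_0$. Mark these U-turns.

It remains to absorb the unused arcs. They form a balanced digraph, so each of its components
$\mathcal C$ has an Euler tour. If some wire visits $\mathcal C$ other than at the tip of its marked
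U-turn, insert the tour there. Otherwise, all used arcs at the vertices of $\mathcal C$ belong to
marked U-turns. Then $\mathcal C$ contains the reverse of each of its arcs, so it has a depth-first
tour from any vertex, and this tour contains a U-turn. Since $G$ is connected, $\mathcal C$ contains
the tip of a marked U-turn. Insert the tour at this tip, and move the mark to a U-turn of the tour.
The components are vertex-disjoint, so these insertions do not interfere. This proves Lemma
\ref{lem:wiring}. \qed

\subsection{Useful Claims}

We now prove the two claims used above. The first is a two-commodity statement for symmetric
digraphs; see \cite{Ja09} for related results.

\begin{claim}\label{clm:cross}
Consider disjoint paths directed from a set $A$ onto a set $B$, where $A$ and $B$ are linked. Suppose
$y$ paths are red and the others, at least $y$ in number, are blue. Then there are trails matching $B$
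back to $A$, arc-disjoint from each other and from the paths, of which at least $y/2$ lead from a red
end to a blue start.
\end{claim}
\begin{proof}
Consider flows on the unused arcs from the red ends to the blue starts, with unit capacities, supplies
and demands. Let $X$ be a vertex set with $b$ boundary edges. Let $x$ be the number of red ends outside
$X$ plus the number of blue starts inside $X$. Linkedness gives $b\ge y-x$. The net flow of the paths
out of $X$ is $d=|A\cap X|-|B\cap X|$, and $d\le x$. The paths are edge-disjoint, so they use at most
$(b+d)/2$ arcs leaving $X$. Hence the cut defined by $X$ has capacity at least
\[
x+\frac{b-d}2\ \ge\ x+\frac{y-2x}2=\frac y2 .
\]
So there are at least $y/2$ arc-disjoint trails from distinct red ends to distinct blue starts. Remove
these and the paths. In what remains, out-degree minus in-degree is $1$ at the unmatched ends, $-1$ at
the unmatched starts and $0$ elsewhere. This supplies the other trails.
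\end{proof}

The second claim is a standard pruning argument.

\begin{claim}\label{clm:prune}
Suppose a multigraph on $n$ vertices has more than $hn$ edges across every partition with both sides
of size at least $n/4$. Then some set of at least $3n/4$ vertices induces a subgraph with expansion $h$.
\end{claim}
\begin{proof}
Repeatedly delete a set that violates expansion $h$ in the remaining graph. Suppose the number of
deleted vertices reaches $n/4$. When it first does, it is at most $5n/8$, and fewer than $hn$ edges
leave the deleted set. This is a contradiction.
\end{proof}

\section{Wiring: use of a star}\label{sec:star}

In Lemma \ref{lem:wiring}, a single wire may contain most of the arcs. We now take such wires apart
and reassemble their arcs into short trails through a virtual root, in the spirit of the star topology
of \cite{JSS}. This changes the connections in an uncontrolled way. We therefore apply it to an
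expander, which tolerates the damage, and then wire the desired network inside the expander.

\subsection{Trails through a root}

The next proof combines confluent flows with the last-exit rule of \cite{AB51}, run with many tokens at
once (compare \cite{YWB}).

\begin{lemma}\label{lem:root}
Let $\cD$ be a balanced digraph with $n\ge2$ arcs and a root $o$. Suppose that the head of each arc can
be joined to $o$ by a walk, ignoring directions, so that these $n$ walks use each arc at most
$\Lambda\ge1$ times. Then the arcs can be partitioned into trails of length $O(\Lambda\log^2n)$ that
start at $o$, end at $o$ and do not visit $o$ in between.
\end{lemma}
\begin{proof}
Let $X$ be a vertex set without $o$. If $b$ arcs leave $X$, then $b$ arcs enter it, so at most
$2\Lambda b$ arcs have their head in $X$. By the max-flow min-cut theorem, the walks can be replaced by
a directed flow with at most $2\Lambda$ units on each arc.

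Form the digraph whose vertices are the arcs of $\cD$, where $a$ points to $b$ if the head of $a$ is
the tail of $b$ and is not $o$. Its sinks are the arcs entering $o$. Theorem \ref{thm:confluent}
partitions the arcs into trees of size at most $\Lambda'=(2\Lambda+1)(1+\ln n)$, rooted at the sinks.

Place a token on each arc leaving $o$, and call these arcs used. They have no children. Call an unused
arc {\em ready} if all its children are used. In each round, the tokens that have not returned to $o$
move one after another, each along a ready arc leaving its current vertex $v$. Such an arc always
exists. Indeed, more arcs have been used to enter $v$ than to leave it. So the unused leaving arcs
outnumber the unused entering arcs, and each of the latter blocks only its parent.

All descendants of a used arc are used. So each unused arc lies in a tree with an unused sink. The
number of unused sinks equals the number of tokens still moving. Hence each round uses at least a
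$1/\Lambda'$ fraction of the unused arcs. After $\Lambda'\ln n+1$ rounds every arc is used, and the
tokens have traced the required trails.
\end{proof}

\subsection{Construction}

Let $N=2qM$, and let $\Gamma$ be a cubic graph on $N$ vertices with expansion $h$. Put
$B=\lceil C_1\log^3m\rceil$, for a large constant $C_1$, and $\Delta=3B+2$. A {\em crossbar} is the
bubble sort network on $\Delta$ lines, with its comparators as nodes. It is connected and has
$O(\Delta^2)$ links. These can be partitioned into paths that realize any given bijection from its
inputs to its outputs.

Replace each vertex of $\Gamma$ by a {\em block}, which consists of a crossbar and one more node called
the {\em splitter}. The splitter is fed by two outputs of the crossbar and feeds two of its inputs. For
each edge of $\Gamma$, join the two crossbars by $B$ links in each direction. This network has
$O(qM\log^6m)$ links. If $c$ is large, we can wire it by Lemma \ref{lem:wiring}.

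\medskip\noindent{\it Releasing wires.} Let $L_0=\lceil200m/(hN)\rceil$. Since $N\le\Phi m$, we have
$L_0\ge1/\Phi$. Call a wire {\em long} if its length is at least $L_0$. Cut the long wires into segments
with lengths in $[L_0,2L_0)$, and put a token at the end of each segment. There are at most $hN/100$
tokens. On each wire, choose an endpoint of its edge of $E_0$ as its {\em anchor}. Counting with
multiplicity, every $X\subseteq V$ satisfies
\[
\#\{\text{tokens in }X\}\le\#\{\text{anchors in }X\}+3\partial(X).
\]
Indeed, if $\vol(X)\le m$, then at most $\partial(X)$ segments lie inside $X$ and at most $\partial(X)$
enter it. Otherwise, (\ref{eq:spread}) shows that at most $3\partial(X)$ anchors lie outside $X$, and
there are more anchors than tokens. By the max-flow min-cut theorem, there are directed paths from the
tokens to the anchors of distinct wires, with at most three paths on each arc.

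Declare the long wires {\em released}, and move the tokens one at a time. A token follows its path until
the next arc lies on a wire that is not yet released, or until it reaches its anchor. It then joins that
wire, or the wire of the anchor, releases it and follows it to its end. Each wire is joined by at most
two tokens. So the tokens use only released arcs, each at most five times. At most $hN/50$ wires are
released.

Call a block {\em spoiled} if it contains an end of a released wire. There are at most $hN/25$ of these.
Delete the edges of $\Gamma$ at the spoiled blocks. Every partition with both sides of size at least
$N/4$ still cuts at least $hN/4-3hN/25>hN/8$ edges. By Claim \ref{clm:prune}, a set $W$ of at least
$3N/4$ blocks induces a subgraph with expansion $h/8$. No block of $W$ is spoiled, since the spoiled
blocks are now isolated. Finally, release all wires with an end outside $W$. The wires with both ends in
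$W$ are not released, and they are shorter than $L_0$.

\medskip\noindent{\it Reassembling.} Let $\cD$ consist of the released arcs and a new root $o$. For each
released wire that ends in $W$, add an arc from its last vertex to $o$. For each released wire that
starts in $W$, add an arc from $o$ to its first vertex. Then $\cD$ is balanced and has $O(m)$ arcs.

We check the hypothesis of Lemma \ref{lem:root} with $\Lambda=O(L_0\Delta^2)$. An added arc is itself
incident to $o$. From an arc of a long wire, go to the end of its segment and then follow the token.
From any other released arc, go to the end of its wire. So far each arc and each wire end carries
$O(L_0)$ walks, and each block receives $O(L_0\Delta^2)$ walks. Those that arrive in $W$ step to $o$.
At most $N/4$ blocks lie outside $W$. By the expansion of $\Gamma$ and the max-flow min-cut theorem,
each of them has a path to $W$ in $\Gamma$, with $O(1)$ paths on each edge. Stop each path at its first
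block in $W$. The wires of the earlier blocks and of the edges of the path are all released. So the
remaining walks can follow these paths and then step to $o$.

Apply Lemma \ref{lem:root} and delete the added arcs. The released arcs are now partitioned into trails,
possibly empty, of length $O(L_0\Delta^2\log^2m)$. They match the vacated outputs of the crossbars of $W$
with the vacated inputs. Call these trails, and the wires between different blocks of $W$, {\em hops}.
The hops form a digraph on $W$ with all in-degrees and out-degrees $3B$. It has at least $B$ hops in
each direction along each edge of $\Gamma[W]$. Every arc of $G$ lies in exactly one hop or one wire
inside a block of $W$.

\subsection{Length: Proof of Theorem \ref{thm:wiring}}\label{sec:length}

At each splitter of $W$, pair the entering wires with the leaving wires. This gives $2|W|$
{\em sockets}. Socket $i$ is a trail from an output to an input of the crossbar of its block $g(i)$. It
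has length less than $2L_0$ and contains a U-turn.

\begin{lemma}\label{lem:perm}
For every permutation $\pi$ of the sockets, the arcs outside the sockets can be partitioned into trails
of length $O(L_0\log^{13}m)$, where the $i$th trail leads from the end of socket $i$ to the start of
socket $\pi(i)$.
\end{lemma}
\begin{proof}
Take a sorting network of depth $O(\log^2m)$ with one line for each socket, and place line $i$ at
$g(i)$. To realize a comparator between lines $i$ and $i'$, lead line $i'$ to $g(i)$ along a path of
$\Gamma[W]$ and back along the same path. The two lines may be exchanged at $g(i)$. By Section
\ref{sec:aux}, the paths for one level of comparators can be chosen with length and congestion
$O(\log m)$. If $C_1$ is large, we can reserve distinct hops for all levels. The reserved hops do not
depend on how the comparators are set.

The other hops form a balanced digraph. Add a root, with one arc to $g(i)$ and one arc from $g(i)$ for
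each socket $i$. Lemma \ref{lem:root} applies with $\Lambda=O(B)$. It partitions these hops into walks of
$O(B\log^2m)$ hops, from $g(i)$ to $g(\rho(i))$, for some permutation $\rho$. Continue the $i$th walk on
line $\rho(i)$, and set the comparators so that it ends on line $\pi(i)$.

The resulting walks have $O(\log^5m)$ hops each and use every hop once. At each block, they define a
bijection from the inputs to the outputs, which the crossbar realizes using all its wires. A hop and the
passage through the next crossbar have total length $O(L_0\Delta^2\log^2m)=O(L_0\log^8m)$.
\end{proof}

Map the $M/2$ nodes of $\cN$ to distinct splitters of $W$. The two sockets of such a splitter provide two
entering halves and two leaving halves, which we assign to the links at that node. The number of other
sockets is $2|W|-M$, which lies between $qM$ and $4qM$. Give between $q$ and $4q$ of them to each link.
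Choose $\pi$ so that, for each link, it leads from the leaving half at the tail, through the sockets of
the link, to the entering half at the head. Lemma \ref{lem:perm} gives a full wiring. Each wire has $q$
disjoint U-turns and length $O(qL_0\log^{13}m)=O((m/M)\log^{13}m)$. This proves Theorem
\ref{thm:wiring}. \qed

\section{Application: Back to Quantum Walks}

Let $\beta$ be as in Theorem \ref{thm:wiring}, and put $\delta=\ep/(C_2\beta)$ for a large constant
$C_2$. Thus $\delta$ is smaller than any absolute constant that we need, and
$\log m\le\beta\le1/\delta$. We will show that $T_\ep(U)=O(\delta^{-71}/\Phi)$. We make no attempt to
optimize the exponents. If $\Phi m\le\delta^{-70}$, the Euler tour already achieves this. So assume that
$\Phi m>\delta^{-70}$.

\subsection{Construction}

Let $k=2^r$ be the largest power of two with $k\le\delta^{40}\Phi m$, and put
\[
R=\lceil\delta^{-28}\rceil,\qquad q=\lceil4\delta^{-9}\rceil,\qquad p=\lceil\delta^{-2}\rceil,\qquad
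L=\frac{\beta m}{kR}.
\]
Note that $k\ge\delta^{-29}$ and $r\le1/\delta$. Our network has a link $(j,x)$ for each {\em layer}
$j\in\{0,\dots,R-1\}$ and each $x\in\{0,1\}^r$. If $x$ and $x'$ differ exactly in coordinate $j\bmod r$,
then one node joins $(j,x),(j,x')$ to $(j+1,x),(j+1,x')$. Layer $R$ means layer $0$. Since
$(2q+1)kR\le\Phi m/\beta$, Theorem \ref{thm:wiring} gives a full wiring in which each wire has length at
most $L$ and contains $2q+1$ disjoint U-turns. Call the second, fourth, \dots, $2q$th of these
{\em resonators}. Each resonator is preceded and followed on its wire by an arc outside all resonators.

Let $H_j$ be the unitary on $\C^k=(\C^2)^{\otimes r}$ that applies the Hadamard matrix to coordinate
$j\bmod r$. The walk depends on an angle $\varphi_{jx}$ for each wire and an angle $\alpha$ for each
resonator. It is defined as follows.
\begin{itemize}
\item[$\circ$] Let $b_1,b_2$ be a resonator, with preceding arc $b_0$ and following arc $b_3$. With
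$\omega=\delta e^{i\alpha}$ and $\gamma=\sqrt{1-\delta^2}$,
\[
U\ket{b_0}=\gamma\ket{b_1}+\omega\ket{b_3},\qquad U\ket{b_2}=-\bar\omega\ket{b_1}+\gamma\ket{b_3}.
\]
\item[$\circ$] The last arc of wire $(j,x)$ is mapped to
$e^{i\varphi_{jx}}\sum_y(H_j)_{yx}\ket{\text{first arc of }(j+1,y)}$.
\item[$\circ$] Every other arc is mapped to the next arc of its wire.
\end{itemize}
Each rule is a $1\times1$ or $2\times2$ unitary block from arcs entering a vertex to arcs leaving it.
The wiring is full, so the blocks at each vertex make up a coin.

\medskip\noindent{\it Waves.} Call the first arcs of the wires of layer $0$ {\em initial}. For $|z|=1$
and $u\in\C^k$, let $f=f_{z,u}$ be the vector that equals $u$ on the initial arcs and satisfies
$(Uf)(b)=zf(b)$ on all other arcs. It exists and is unique, because the equations can be solved in order
along the wires. At a resonator, with $\zeta=z^{-2}$, they give
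\[
f(b_1)=zf(b_2),\qquad f(b_2)=\frac{\gamma\zeta}{1+\bar\omega\zeta}f(b_0),\qquad
zf(b_3)=\mathsf b_\omega(\zeta)f(b_0),\quad\text{where }\
\mathsf b_\omega(\zeta)=\frac{\omega+\zeta}{1+\bar\omega\zeta}.
\]
Since $|\mathsf b_\omega(\zeta)|=1$, a resonator only shifts the phase, by an amount that depends on the
frequency. It is the all-pass filter used in optics \cite{ML98}. Let $u_j(x)$ be the value of $f$ on the
first arc of wire $(j,x)$, and let $\ell_{jx}$ be the length of this wire. For $j<R-1$, we have
$u_{j+1}=H_jD_j(z)u_j$, where $D_j(z)$ is diagonal with entries
\begin{equation}\label{eq:d}
d_{jx}(z)=e^{i\varphi_{jx}}z^{2q-\ell_{jx}}\prod_{\omega}\mathsf b_\omega(z^{-2}).
\end{equation}
The product is over the $q$ resonators of the wire. In particular $\|u_j\|=\|u\|$, and
\begin{equation}\label{eq:onwire}
\big||f(b)|^2-|u_j(x)|^2\big|\le3\delta|u_j(x)|^2\qquad\text{for every arc $b$ of wire $(j,x)$.}
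\end{equation}

Let $Z$ be the set of $m^2$th roots of unity. Call points of $Z$ {\em separated} if any two of them
satisfy $|z^2-z'^2|\ge\delta^3$. Given $z_1,\dots,z_p\in Z$ and unit vectors $u^1,\dots,u^p$, let
$u^i_j$ be the vectors defined by the wave $f_{z_i,u^i}$, and put
\[
\Psi_j=\sum_x\Big|\frac1p\sum_{i=1}^p|u^i_j(x)|^2-\frac1k\Big| .
\]
We fix the angles by the following lemma, which is proved in Section \ref{sec:flat}.

\begin{lemma}\label{lem:flat}
The angles can be chosen so that $\sum_j\Psi_j=O(\delta R)$ for all separated $z_1,\dots,z_p$ and all unit
vectors $u^1,\dots,u^p$.
\end{lemma}

\subsection{Mixing time: Proof of Theorem \ref{thm:main}}\label{sec:mixing}

We prove two lemmas about waves, and then deduce the theorem. For a nonzero vector $f$, call
$\sum_{b\in A}|f(b)|^2/\|f\|^2$ the {\em share} of $A$ in $f$.

\begin{lemma}\label{lem:share}
For every set $A$ of arcs, there is a set of $O(p)$ points of the unit circle with the following
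property. If $z\in Z$ is at distance at least $\delta^3$ from them, then the share of $A$ in every
nonzero wave $f_{z,u}$ is $|A|/2m+O(\beta\delta)$.
\end{lemma}
\begin{proof}
For a unit vector $u$, put $\dev_A(z,u)=\frac k{2m}\sum_{b\in A}(|f_{z,u}(b)|^2-1/k)$. For separated
$z_1,\dots,z_p$, Lemma \ref{lem:flat} and (\ref{eq:onwire}) give
\[
\Big|\frac1p\sum_i\dev_A(z_i,u^i)\Big|\le\frac{kL}{2m}\sum_j(\Psi_j+3\delta)\le\eta,
\]
where $\eta=O(\beta\delta)$, and $\eta\le1/2$ if $C_2$ is large. Hence the set of $z\in Z$ with
$\dev_A(z,u)>\eta$ for some $u$ does not contain $p$ separated points. Take a maximal separated subset.
Every $z$ in the set is within $\delta^3$ of a point of this subset or of its negative. Argue in the same
way for $\dev_A<-\eta$, and for the set of all arcs in place of $A$. For the remaining $z$, the share of
$A$ is $(|A|/2m+\eta_1)/(1+\eta_2)$ with $|\eta_1|,|\eta_2|\le\eta$.
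\end{proof}

\begin{lemma}\label{lem:stable}
Let $f$ be any vector, and let $u$ be its restriction to the initial arcs. Then for $|z|=1$,
$\|f-f_{z,u}\|\le2RL\,\|Uf-zf\|$.
\end{lemma}
\begin{proof}
Put $e=Uf-zf$. The vector $g=f-f_{z,u}$ vanishes on the initial arcs and solves $Ug-zg=e$ on the others.
These equations determine $g$ linearly from $e$. Group the arcs by their layer and their position on
the wire. There are at most $RL$ groups, each with at most one arc of each wire of one layer.

Suppose first that $e$ is supported on one group. A source of modulus $1$ on a resonator produces values
of modulus at most $1/(1-\delta)$ on that resonator and on the next arc. A source on any other arc
produces a value of modulus $1$ there. Further along the wire, the modulus is unchanged outside the
resonators, and it is larger by a factor of at most $\sqrt{1+3\delta}$ inside them. The passage to the
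next layer is unitary. So $g$ has norm at most $2\|e\|$ on each group, and $\|g\|\le2\sqrt{RL}\,\|e\|$.
The general case follows by summing over the groups and using the Cauchy--Schwarz inequality.
\end{proof}

Now fix a starting arc $a$, a set $A$ and a time $n_0\ge0$, and let $\psi=U^{n_0}\ket a$. Put
$T=\lceil RL/\delta^2\rceil$. Let $g_n=\sqrt{2/T}\sin(\pi n/T)$ for $0\le n\le T$, and $g_n=0$ otherwise.
Then $\sum g_n^2=1$ and $\sum(g_n-g_{n-1})^2\le2\pi^2/T^2$. Define
\[
F(\theta)=\sum_ng_ne^{-in\theta}U^n\psi,\qquad d\mu(\theta)=\|F(\theta)\|^2\,\frac{d\theta}{2\pi}.
\]
By Parseval's identity, $\mu$ is a probability measure on the circle, and
\begin{align}
\sum_ng_n^2\sum_{b\in A}|\langle b|U^{n_0+n}|a\rangle|^2&=\int(\text{share of $A$ in }F(\theta))\,d\mu(\theta),
\label{eq:parseval}\\
\int\|UF(\theta)-e^{i\theta}F(\theta)\|^2\,\frac{d\theta}{2\pi}&=\sum_n(g_n-g_{n-1})^2\le\frac{2\pi^2}{T^2}.
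\label{eq:quasi}
\end{align}

First, $\mu$ is not concentrated. Its $n$th Fourier coefficient has modulus at most
$|\langle\psi|U^n|\psi\rangle|=|\langle a|U^n|a\rangle|$. In fewer than $R$ steps, the walker cannot go
through all the layers. So it can return to $a$ only by circling in a resonator, and each turn
multiplies the amplitude by $-\bar\omega$. Hence $\sum_{|n|<R}|\hat\mu(n)|\le1+2\delta/(1-\delta)\le2$.
The Fej\'er kernel $\sum_{|n|<R}(1-|n|/R)e^{in\theta}$ is non-negative, and it is $\Omega(R)$ for
$|\theta|\le1/R$. Integrating its translates against $\mu$ gives
\begin{equation}\label{eq:fejer}
\mu(J)=O(|J|+1/R)\qquad\text{for every interval $J$.}
\end{equation}

Let $z(\theta)$ be a point of $Z$ nearest to $e^{i\theta}$. Its distance from $e^{i\theta}$ is at most
$\pi/m^2$, which is less than both $\delta^3$ and $\delta/(RL)$. By (\ref{eq:quasi}) and Markov's
inequality, outside a set of $\mu$-measure $O(\delta^2)$ we have
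\[
\|UF(\theta)-z(\theta)F(\theta)\|\le\frac{2\delta}{RL}\|F(\theta)\|.
\]
For such $\theta$, Lemma \ref{lem:stable} shows that $F(\theta)$ is within $4\delta\|F(\theta)\|$ of a
wave at $z(\theta)$. By (\ref{eq:fejer}), Lemma \ref{lem:share} applies to $z(\theta)$ outside a set of
$\mu$-measure $O(p\delta^3)=O(\delta)$. Therefore both sides of (\ref{eq:parseval}) equal
$|A|/2m+O(\beta\delta)$.

This holds for every $n_0$. Averaging the left side of (\ref{eq:parseval}) over $0\le n_0<t$ gives
$\bar P_t(A\,|\,a)$ up to an error of at most $T/t$. So for all $t\ge T/\delta$,
\[
\bar P_t(A\,|\,a)=\frac{|A|}{2m}+O(\beta\delta).
\]
The error is at most $\ep$ if $C_2$ is large. Finally, $RL=\beta m/k\le2\delta^{-41}/\Phi$, so
$T/\delta=O(\delta^{-44}/\Phi)$. Together with Section \ref{sec:lower}, this proves Theorem
\ref{thm:main}. \qed

\subsection{Comparison with other walks}

Table \ref{tab} lists the general bounds. Our walk matches the mixing time of the liftings up to
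polylogarithmic factors, while it has the state space of the Euler tour. It is also sparse, since each
row and column of $U$ has at most two nonzero entries.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
&Unitary&Number of states&Mixing time\\ \hline\hline
Lazy random walk&no&$|V|$&$O^*(1/\Phi^2)$\\ \hline
Lifting \cite{CLP}, as a channel \cite{AST}&no&not restricted&$O^*(1/\Phi)$\\ \hline
Lifting with an expander \cite{JSS}&no&$O^*(m/\Phi)$&$O^*(1/\Phi)$\\ \hline
Euler tour&yes&$2m$&$O(m)$\\ \hline
Theorem \ref{thm:main}&yes&$2m$&$O^*(1/\Phi)$\\ \hline
\end{tabular}
\caption{Bounds for graphs of bounded degree and fixed $\ep$. In every row, $\Omega(1/\Phi)$ is a lower
bound.}\label{tab}
\end{table}

\section{Flatness Using Random Angles}\label{sec:flat}

It remains to prove Lemma \ref{lem:flat}. Random signs followed by a Hadamard transform flatten a fixed
vector \cite{AC09}. Cherapanamjeri and Nelson \cite{CN22} proved statements that are uniform over all
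vectors, for several randomized transforms applied in parallel. Our transforms are applied in series,
and they depend on the frequency.

\subsection{Preliminaries}

Choose all angles independently and uniformly. For $z\in Z$ and $0\le j\le j'<R$, let
\[
\sT_{j,j'}(z)=H_{j'-1}D_{j'-1}(z)\cdots H_jD_j(z),
\]
so that $u_{j'}=\sT_{j,j'}u_j$. Any $r$ consecutive layers act on each coordinate exactly once. Hence
\begin{equation}\label{eq:flat}
\sT_{j,j+r}(z)=Q_j(z)D_j(z),
\end{equation}
where $Q_j(z)$ is unitary, has all entries of modulus $k^{-1/2}$, and depends only on the angles of
layers $j+1,\dots,j+r-1$. We will often use the inequality
\begin{equation}\label{eq:l1}
\sum_x\big||v(x)|^2-|v'(x)|^2\big|\le2\|v-v'\|\qquad\text{for }\|v\|,\|v'\|\le1 .
\end{equation}

Put $s=\lceil\delta^{12}k\rceil$. Call a unit vector {\em spread} if its restriction to any $s$
coordinates has norm at most $\delta$. Two facts are proved in Section \ref{sec:claims}. The phases at
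separated frequencies are almost uncorrelated (Claim \ref{clm:corr}), and every wave is spread in most
layers (Claim \ref{clm:spread}).

\subsection{Flatness: Proof of Lemma \ref{lem:flat}}

Fix separated $z_1,\dots,z_p$ and unit vectors $u^1,\dots,u^p$. Fix a layer $j<R-r$, and condition on all
angles outside it. This determines the vectors $u^i_j$ and the matrices $Q_j(z_i)$.

We first bound the mean of $\Psi_{j+r}$. Fix $x$. By (\ref{eq:flat}),
$u^i_{j+r}(x)=\sum_yc^i_y\,d_{jy}(z_i)$ with $\sum_y|c^i_y|^2=1/k$. So
\[
Y_i:=|u^i_{j+r}(x)|^2-\frac1k=\sum_{y\ne y'}c^i_y\,\overline{c^i_{y'}}\;d_{jy}(z_i)\,\overline{d_{jy'}(z_i)} .
\]
In the expansion of $\Ex\,Y_i\overline{Y_{i'}}$, the uniform phases $\varphi_{jy}$ cancel all terms except
those with the same pair $(y,y')$ in both factors. Hence
\[
|\Ex\,Y_iY_{i'}|\le\Big(\sum_y|c^i_y|\,|c^{i'}_y|\,\big|\Ex\,d_{jy}(z_i)\overline{d_{jy}(z_{i'})}\big|\Big)^2 .
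\]
This is at most $1/k^2$ if $i=i'$. By Claim \ref{clm:corr}, it is at most $\delta^2/k^2$ otherwise. The
Cauchy--Schwarz inequality and summation over $x$ give $\Ex\Psi_{j+r}\le\sqrt{1/p+\delta^2}\le2\delta$.

Next, suppose that $u^1_j,\dots,u^p_j$ are all spread. Set the $s$ largest entries of each to zero, and let
$\Psi'$ be the resulting value of $\Psi_{j+r}$. By (\ref{eq:l1}), $|\Psi'-\Psi_{j+r}|\le2\delta$. The
remaining entries have modulus at most $s^{-1/2}$. Also, $d_{jy}(z)$ depends on $q+1$ angles, and each
partial derivative has modulus at most $1$, because
$|\partial\mathsf b_\omega/\partial\alpha|\le2\delta/(1-\delta)$. Thus by (\ref{eq:l1}), $\Psi'$ is
$2\sqrt{(q+1)/s}$-Lipschitz in the angles of layer $j$. Since $\Ex\Psi'\le4\delta$, (\ref{eq:conc}) gives
\[
\Pr(\Psi_{j+r}>7\delta)\le\Pr(\Psi'>\Ex\Psi'+\delta)\le e^{-\lambda},\qquad
\lambda=\frac{\delta^2s}{16\pi(q+1)}=\Omega(\delta^{23}k).
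\]

Say that layer $j$ {\em fails} if all $u^i_j$ are spread and $\Psi_{j+r}>7\delta$. Fix a residue class of
layers modulo $r$, condition on the angles of the other layers, and expose the layers of the class in
order. Whether $j$ fails is decided when layer $j$ is exposed. So any $n$ given layers of the class all
fail with probability at most $e^{-n\lambda}$.

Take a $\delta$-net of the unit sphere of $\C^k$ with at most $(3/\delta)^{2k}$ points. The number of ways
to choose the $z_i$, vectors $u^i$ in the net and a set of layers is at most
\[
m^{2p}\,(3/\delta)^{2kp}\,2^R=\exp\big(O(\delta^{-3}k)\big).
\]
Therefore, with probability at least $3/4$, every choice of separated $z_i$ and net vectors $u^i$ has only
$O(\delta^{-26})$ failing layers in each class. Fix angles for which both this and the conclusion of Claim
\ref{clm:spread} hold. For net vectors, the number of layers with $\Psi_j>7\delta$ is then at most
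\[
r+O(r\delta^{-26})+4pr\delta^{-2}=O(\delta^{-27})=O(\delta R).
\]
Since $\Psi_j\le2$ always, we get $\sum_j\Psi_j=O(\delta R)$. Passing from net vectors to arbitrary unit
vectors changes each $\Psi_j$ by at most $2\delta$, by (\ref{eq:l1}) and unitarity. This proves Lemma
\ref{lem:flat}. \qed

\subsection{Useful Claims}\label{sec:claims}

\begin{claim}\label{clm:corr}
If $z,z'$ are separated, then $|\Ex\,d_{jx}(z)\overline{d_{jx}(z')}|\le\delta$ for every wire $(j,x)$.
\end{claim}
\begin{proof}
We have $\mathsf b_\omega(\zeta)=\omega+\gamma^2\sum_{n\ge1}(-\bar\omega)^{n-1}\zeta^n$, and the terms are
orthogonal as functions of $\alpha$. Put $\xi=(z'/z)^2$, so that $|1-\xi|\ge\delta^3$. Then
\[
\Ex\,\mathsf b_\omega(z^{-2})\overline{\mathsf b_\omega(z'^{-2})}=\sum_{n\ge0}a_n\xi^n,
\]
where $a_n\ge0$, $\sum a_n=1$, $a_0=\delta^2$ and $a_1=\gamma^4\ge1/2$. Hence
\[
\Big|\sum_na_n\xi^n\Big|^2=1-\sum_{n<n'}a_na_{n'}|\xi^n-\xi^{n'}|^2\le1-\delta^8/2 .
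\]
The $q$ resonators in (\ref{eq:d}) are independent. So the correlation has modulus at most
$e^{-q\delta^8/4}\le e^{-1/\delta}\le\delta$.
\end{proof}

\begin{claim}\label{clm:spread}
With probability at least $3/4$, the following holds for all $z\in Z$ and all unit vectors $u$. The vector
$u_j=\sT_{0,j}(z)u$ is spread for all but at most $4r\delta^{-2}$ layers $j$.
\end{claim}
\begin{proof}
Let $j'\ge j+r$, and condition on all angles except the phases $\varphi_{j'-r,y}$. By (\ref{eq:flat}), each
entry of $\sT_{j,j'}(z)$ has the form $\sum_yc_ye^{i\varphi_{j'-r,y}}$ with $\sum|c_y|^2=1/k$. By
Hoeffding's inequality, its modulus is at most $K=O(\sqrt{(\log m)/k})$, except with probability $m^{-10}$.

Now let $j'\ge j+2r$, and write $\varphi_y=\varphi_{j+r,y}$. Then
\[
\sT_{j,j'}=J\operatorname{diag}(e^{i\varphi_y})J',\qquad\text{where }
J=\sT_{j+r,j'}\operatorname{diag}(e^{-i\varphi_y}),\quad J'=\sT_{j,j+r}.
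\]
The unitaries $J$ and $J'$ do not depend on the $\varphi_y$. Condition on all other angles, and suppose that
their entries have modulus at most $K$. Let $F$ be the largest norm of an $s\times s$ submatrix of
$\sT_{j,j'}$. Let $X_y\in\C^{2k}$ consist of $e^{i\varphi_y}$ times column $y$ of $J$, followed by column $y$
of $J'^*$. Then $\|\sum X_yX_y^*\|\le2$. For independent random signs $\epsilon_y$, the upper right block of
$\sum\epsilon_yX_yX_y^*$ has the same law as $\sT_{j,j'}$. So Theorem \ref{thm:rv}, with $2s$ in place of $s$,
gives $\Ex F=O(K\sqrt s\log^2m)$.

If $v$ is a unit vector with at most $s$ nonzero entries, then $\|J'v\|_\infty\le K\sqrt s$. Hence $F$ is
$K\sqrt s$-Lipschitz in the $\varphi_y$. By (\ref{eq:conc}), except with probability $m^{-10}$,
\[
F=O(K\sqrt s\log^2m)=O(\delta^6\log^3m)\le\delta^2/2 .
\]
There are at most $m^6$ choices of $z$, $j$, $j'$ and an entry. So with probability at least $3/4$, this
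bound on $F$ holds for all $z\in Z$ and all $j'\ge j+2r$.

Assume this, and let $j_1,\dots,j_n$ be layers, at least $2r$ apart, in which $u_j$ is not spread. Choose
unit vectors $v_l$ with at most $s$ nonzero entries and $\langle v_l,u_{j_l}\rangle>\delta$, and put
$v'_l=\sT_{0,j_l}^*v_l$. Then $\langle v'_l,u\rangle>\delta$, and $|\langle v'_l,v'_{l'}\rangle|\le\delta^2/2$
for $l\ne l'$. Hence
\[
n^2\delta^2\le\Big\|\sum_lv'_l\Big\|^2\le n+n^2\delta^2/2,
\]
so $n\le2\delta^{-2}$. Applying this to each residue class modulo $2r$ proves the claim.
\end{proof}

\section{Conclusion}

We considered the question of how fast a unitary quantum walk can mix on a given graph. We showed that,
for fixed accuracy, the answer is $1/\Phi$ up to polylogarithmic factors, and that the arcs of the graph
suffice as basis states. The construction carries the virtual topologies of lifted Markov chains over to
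unitary dynamics. Theorem \ref{thm:wiring} does not refer to quantum walks, and it may be useful whenever
a network has to be simulated on a graph without additional states.

Our result shows that suitable coins exist. Like the liftings of \cite{CLP,JSS}, they are designed with
knowledge of the whole graph, so they do not give a sampling algorithm for implicitly defined graphs. The
powers of $\log m$ and $1/\ep$ are large, and we expect that they can be reduced. We leave open whether the
same rate is possible with an exactly uniform limit, or with the same coin at every vertex of a regular
graph.

\end{document}
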